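# A ladder-operator proof of the Hilgert–Kobayashi–Mano–Möllers theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilgert, Kobayashi, Mano and Möllers introduced orthogonal polynomials $M_j^{\mu,\ell}$ that are eigenfunctions of a fourth order differential operator. We show, by one application of the product rule, that the two second order factors of this operator lower and raise the index $j$. This gives short elementary proofs of the differential equation, uniqueness, orthogonality, the norm formula and completeness. Completeness was previously obtained from the representation theory of $O(p,q)$, for odd integers $\mu\ge 2\ell+1$. Our proof works in the optimal range of all real $\mu>2\ell-1$.

## 1. Statement and earlier work

Throughout, $j,\ell\in\mathbb N_0$, and $\mu$ is *admissible*, meaning $\mu\in\mathbb C\setminus\{-1,-2,\dots\}$. Put
$$\theta=x\frac{d}{dx},\qquad \lambda=\frac{\mu+1}{2},\qquad \nu=2\ell+1,\qquad 
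\gamma_j^\mu=\frac{\Gamma(j+\mu+1)}{2^\mu\,\Gamma(j+\lambda)}.$$
Let $\widetilde I_\alpha(z)=(z/2)^{-\alpha}I_\alpha(z)$ and $\widetilde K_\alpha(z)=(z/2)^{-\alpha}K_\alpha(z)$. As in [1], define $M_j^{\mu,\ell}(x)$ to be $\gamma_j^\mu$ times the coefficient of $t^j$ in
$$G^{\mu,\ell}(t,x)=\frac{(x/2)^{\nu}e^{x/2}}{(1-t)^{\ell+\lambda+1}}\,
\widetilde I_{\mu/2}\Big(\frac{tx}{2(1-t)}\Big)\,\widetilde K_{\nu/2}\Big(\frac{x}{2(1-t)}\Big).$$
We omit superscripts that are held fixed, and set $M_{-1}=M_{-2}=0$.

The fourth order operator of [1] is $\mathcal P=x^{-2}R_\mu R_0$, where
$$\begin{aligned}
R_\sigma&=\Big(\theta+\sigma-\nu-\frac x2\Big)\Big(\theta+\sigma-\frac x2\Big)-\frac{x^2}{4}\\
&=(\theta+\sigma)(\theta+\sigma-\nu)-x(\theta+\sigma-\ell).
\end{aligned}\tag{1}$$

**Theorem.**

**(A)** $M_j$ is a polynomial with top term $\frac{(-1)^j}{j!}x^{j+\ell}$ and constant term
$$M_j(0)=\gamma_j^\mu\,\frac{4^\ell\,\Gamma(\ell+\frac12)\,(\lambda-\ell)_j}{j!\,\Gamma(\frac\mu2+1)}.$$

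**(B)** $M_j$ solves $\mathcal Pu=j(j+\mu+1)u$, and every polynomial solution is a scalar multiple of $M_j$.

**(C)** For real $\mu>2\ell-1$,
$$\int_0^\infty M_iM_j\,x^{\mu-2\ell}e^{-x}\,dx=\delta_{ij}h_j,\qquad
h_j=\frac{\Gamma(j+\mu+1)\,\Gamma(j+\lambda+\ell+1)\,\Gamma(j+\lambda-\ell)}{j!\,\Gamma(j+\lambda+1)\,\Gamma(j+\lambda)}.$$

**(D)** For real $\mu>2\ell-1$, the $M_j$ form an orthogonal basis of $L^2(\mathbb R_+,x^{\mu-2\ell}e^{-x}dx)$.

### Earlier proofs

These are Theorems 2.1, 2.3 and 2.4 of [1], with two hypotheses removed. There, uniqueness is proved for $\mu\ge2\ell+1$, and completeness for odd integers $\mu\ge 2\ell+1$. The proofs I know of run as follows.

- Part (A) is obtained in [1] from an integral representation, a tabulated integral and a double sum of Laguerre polynomials.
- The equation in (B) comes from a fourth order partial differential equation for the generating function. Its verification is left to the reader in [2, Lemma 3.1]. Uniqueness uses the theory of regular singular points, including the logarithmic case.
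- Part (C) is imported from [2]. Kobayashi and Möllers [3, Corollary 4.1] gave a second proof of the norm formula for integer parameters. It uses the intertwiner between two models of the minimal representation of $O(\mu+3,\nu+3)$.
- Part (D) rests on that representation [2]. The later survey [4] states it with the same integrality condition.

### What is new

The product form of $\mathcal P$ is already in [1]. The new observation is that each factor separately maps the family to itself, shifting $(j,\mu)$ by $\pm(1,-2)$. Both shifts follow from a single second order computation, and the theorem then follows as it does for the classical orthogonal polynomials. This scheme is the factorization method [5]. The particular shifts were suggested by those of the continuous Hahn polynomials [6, §9.4], which the proof does not use.

The complete proof occupies Sections 2 and 3. Besides calculus and the duplication formula for $\Gamma$, it uses only:

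- the differentiation formulas for Bessel functions and the closed form of $K_{\ell+1/2}$;
- the density of the polynomials in $L^2(\mathbb R_+,x^\alpha e^{-x}dx)$ for $\alpha>-1$ [7, Theorem 5.7.1].

Section 4 is a supplement that recovers the remaining theorems of [1].

## 2. The ladder relations

Put $L=x^{-2}R_0$. Since $R_\sigma=x^{-\sigma}R_0\,x^\sigma$, we have
$$\mathcal P=R_{\mu+2}L,\qquad R_{\mu+2}=x^{-\mu}L\,x^{\mu+2}.\tag{2}$$

**Lemma.** For all $j\ge0$,
$$L\,M_j^{\mu}=M_{j-1}^{\mu+2},\qquad R_{\mu+2}\,M_{j-1}^{\mu+2}=j(j+\mu+1)\,M_j^{\mu}.\tag{3}$$

We first normalize the Bessel functions. Let
$$f=f_\mu(x)=\sqrt\pi\,\widetilde I_{\mu/2}(x/2),\qquad g=\frac x4f_{\mu+2},\qquad
k=k_\ell(x)=\frac{(x/2)^\nu}{\sqrt\pi}\,\widetilde K_{\nu/2}(x/2).$$
The function $f$ is even and entire. By [8, §3.71],
$$k_\ell=e^{-x/2}B_\ell,\qquad B_\ell(x)=\sum_{i=0}^\ell\frac{(2\ell-i)!}{i!\,(\ell-i)!}\,x^i .$$
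The differentiation formulas $(z^{\mp\alpha}I_\alpha)'=z^{\mp\alpha}I_{\alpha\pm1}$ and $(z^{\mp\alpha}K_\alpha)'=-z^{\mp\alpha}K_{\alpha\pm1}$, from the same section, read
$$\theta f=\tfrac x2\,g,\qquad(\theta+\mu+1)g=\tfrac x2\,f,\tag{4}$$
$$(\theta-\nu)k_\ell=-\tfrac12k_{\ell+1},\qquad\theta k_{\ell+1}=-\tfrac{x^2}{2}k_\ell.\tag{5}$$
In particular, $\theta(\theta-\nu)k=\frac{x^2}4k$. The generating function becomes
$$W^\mu:=e^{-x/2}G^{\mu,\ell}=(1-t)^{\ell-\lambda}f(r)\,k(s),\qquad r=\frac{tx}{1-t},\quad s=\frac{x}{1-t}.\tag{6}$$
It is holomorphic for $|t|<1$ and $x\in\mathbb C$. The operator corresponding to $R_\sigma$ is
$$Q_\sigma:=e^{-x/2}R_\sigma e^{x/2}=(\theta+\sigma)(\theta+\sigma-\nu)-\frac{x^2}4 .$$

**Proof of the lemma.** Let $(\phi,\psi,\sigma,\tau)$ be either $(f,g,0,\mu+1)$ or $(g,f,\mu+1,0)$. By (4), in both cases
$$(\theta+\sigma)\phi=\tfrac x2\psi,\qquad(\theta+\tau)\psi=\tfrac x2\phi,\qquad\sigma+\tau=2\lambda.$$
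Hence $(\theta+\sigma)^2\phi=\frac{x^2}4\phi+\frac x2(\sigma+1-\tau)\psi$.

Write $\theta_r=r\partial_r$, and likewise $\theta_s$ and $\theta_t$. On functions of $(r,s)$ we have
$$x=s-r,\qquad\theta=\theta_r+\theta_s,\qquad x\theta_t=s\theta_r+r\theta_s .$$
Evaluate $\phi,\psi$ at $r$ and $k$ at $s$. Using $r^2+s^2-x^2=2rs$, we get
$$\begin{aligned}
Q_\sigma(\phi k)&=\Big[(\theta_r+\sigma)^2+(2\theta_s-\nu)(\theta_r+\sigma)+\frac{s^2-x^2}{4}\Big]\phi k\\
&=\frac{rs}{2}\,\phi k+r(\theta_s+\lambda-\ell-\tau)\,\psi k\\
&=\big[s(\theta_r+\tau)+r(\theta_s+\lambda-\ell-\tau)\big]\psi k\\
&=\big[x(\theta_t+\tau)+(\lambda-\ell)r\big]\psi k .
\end{aligned}$$
Since $x\theta_t(1-t)^{\ell-\lambda}=(\lambda-\ell)r\,(1-t)^{\ell-\lambda}$, this says
$$Q_\sigma\big[(1-t)^{\ell-\lambda}\phi k\big]=x(\theta_t+\tau)\big[(1-t)^{\ell-\lambda}\psi k\big].$$

Now $(1-t)^{\ell-\lambda}gk=\frac{tx}4W^{\mu+2}$ and $Q_{\mu+1}\,x=x\,Q_{\mu+2}$. So the two cases are
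$$Q_0W^\mu=\frac{x^2}4(\theta_t+\mu+1)\big(tW^{\mu+2}\big),\qquad Q_{\mu+2}\big(tW^{\mu+2}\big)=4\theta_tW^\mu .$$
Compare the coefficients of $t^j$ and use $4\gamma_{j-1}^{\mu+2}=(j+\mu+1)\gamma_j^\mu$. This gives (3). ∎

## 3. Proof of the theorem

### (A) Degree, top term and constant term

The duplication formula gives $\gamma_0^\mu f(0)=1$. So (6) shows that $M_0=B_\ell$, which is monic of degree $\ell$.

By (1), $R_{\mu+2}$ sends a polynomial with top term $x^{j-1+\ell}$ to one with top term $-(j+\mu+1)x^{j+\ell}$. The second relation in (3) therefore shows, by induction on $j$ for all admissible $\mu$ at once, that $M_j$ is a polynomial with top term $(-1)^jx^{j+\ell}/j!$.

The constant term is read off from
$$W^\mu(t,0)=f(0)k(0)(1-t)^{\ell-\lambda},\qquad 
f(0)k(0)=\frac{\sqrt\pi\,(2\ell)!}{\ell!\,\Gamma(\frac\mu2+1)}=\frac{4^\ell\,\Gamma(\ell+\frac12)}{\Gamma(\frac\mu2+1)}.$$

### (B) Differential equation and uniqueness

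By (2) and (3),
$$\mathcal PM_j=R_{\mu+2}LM_j=j(j+\mu+1)M_j.$$

By (1), $\mathcal Px^n=(n-\ell)(n-\ell+\mu+1)x^n$ plus lower powers of $x$. So a nonzero polynomial solution has degree $j+\ell$ or $\ell-j-\mu-1$.

Unless $\mu\in\{0,\dots,\ell-1\}$, the second number is not in $\mathbb N_0$. Subtracting a multiple of $M_j$ to remove the term $x^{j+\ell}$ must then leave zero. This already covers the range $\mu\ge2\ell+1$ of [1]. The $\ell$ remaining values of $\mu$ are treated after (D).

### (C) Orthogonality and norms

Put $\omega=x^{-2\ell}e^{-x}$ and $\langle p,q\rangle_\mu=\int_0^\infty pq\,x^\mu\omega\,dx$. By (1), $Lu=\omega^{-1}(\omega u')'+\ell u/x$. Hence
$$(q\,Lu-u\,Lq)\,\omega=\big(\omega\,(u'q-uq')\big)'.$$
Take $u=x^{\mu+2}p$, with $p$ and $q$ polynomials. Then $\omega(u'q-uq')$ vanishes at infinity. It also vanishes at $0$, because it is $O(x^{\mu+1-2\ell})$ there. By (2),
$$\langle R_{\mu+2}\,p,q\rangle_\mu=\langle p,Lq\rangle_{\mu+2}.$$
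With (3), this gives
$$j(j+\mu+1)\,\langle M_j^\mu,M_i^\mu\rangle_\mu=\langle M_{j-1}^{\mu+2},M_{i-1}^{\mu+2}\rangle_{\mu+2}.$$
If $i<j$, then $i+1$ applications reach $M_{-1}=0$, which proves orthogonality. If $i=j$, then $j$ applications give
$$\langle M_j,M_j\rangle_\mu=\frac{\langle B_\ell,B_\ell\rangle_{\mu+2j}}{j!\,(j+\mu+1)_j}.\tag{7}$$

It remains to compute $N_\ell=\langle B_\ell,B_\ell\rangle_\mu=\int_0^\infty k_\ell^2\,x^{\mu-2\ell}dx$. By (5),
$$\theta(k_{\ell+1}^2)=-x^2k_\ell k_{\ell+1}=x^2(\theta-2\nu)(k_\ell^2).$$
For $\mu>2\ell+1$, multiply by $x^{\mu-2\ell-2}$ and integrate by parts. The result is $(\lambda-\ell-1)N_{\ell+1}=(\lambda+\ell+1)N_\ell$. Since $N_0=\Gamma(\mu+1)$,
$$N_\ell=\Gamma(\mu+1)\,\frac{\Gamma(\lambda+\ell+1)\,\Gamma(\lambda-\ell)}{\Gamma(\lambda+1)\,\Gamma(\lambda)}\qquad(\mu>2\ell-1).$$
Replacing $\mu$ by $\mu+2j$ and substituting in (7) gives $h_j$.

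### (D) Completeness

Let $V_\ell$ be the space of polynomials $p$ for which the Taylor series of $e^{-x/2}p$ contains none of the powers $x,x^3,\dots,x^{2\ell-1}$. We claim that, for every admissible $\mu$,
$$\operatorname{span}\{M_j^{\mu,\ell}:j\ge0\}=V_\ell.\tag{8}$$

By induction from the second formula in (5), $k_\ell$ contains none of these powers. Since $f$ is even, (6) shows that $M_j\in V_\ell$.

The $\ell$ conditions defining $V_\ell$ express the coefficients of $x,x^3,\dots,x^{2\ell-1}$ in $p$ in terms of lower coefficients. So for $n\ge2\ell$, the elements of $V_\ell$ of degree at most $n$ form a space of dimension $n+1-\ell$. This space contains the independent polynomials $M_0,\dots,M_{n-\ell}$, which proves (8).

In particular, the span of the $M_j$ contains $x^{2\ell}\,\mathbb C[x]$. Multiplication by $x^{2\ell}$ is a unitary map
$$L^2(\mathbb R_+,x^{\mu+2\ell}e^{-x}dx)\longrightarrow L^2(\mathbb R_+,x^{\mu-2\ell}e^{-x}dx),$$
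and $\mathbb C[x]$ is dense in the first space. This proves (D).

### Uniqueness for $\mu\in\{0,\dots,\ell-1\}$

We must exclude a nonzero polynomial solution $u$ of degree $\ell-j-\mu-1$. The function $w=e^{-x/2}u$ would satisfy $Q_\mu Q_0w=j(j+\mu+1)x^2w$. This equation is invariant under $x\mapsto-x$, so the odd part of $w$ satisfies it too.

If the odd part is nonzero and begins with $x^m$, comparing lowest terms gives
$$m(m-\nu)(m+\mu)(m+\mu-\nu)=0.$$
Hence $m\ge\nu-\mu>2(\ell-\mu)$. So, whether or not the odd part vanishes, $u\in V_{\ell-\mu}$. By (8) and (A), $\deg u\ge\ell-\mu$, a contradiction. The theorem is proved. ∎

**Remarks.**

1. The range in (C) and (D) is optimal. For real $\mu\le2\ell-1$, the polynomial $M_0$ is not square integrable, because $M_0(0)\neq0$.

2. By (B), (D) and (8), $\mathcal P$ is essentially self-adjoint on $V_\ell$, with simple discrete spectrum, for every real $\mu>2\ell-1$. For these parameters, this confirms the expectation in [2, Remark 2.2] that self-adjointness does not require integrality.

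3. Iterating the second relation in (3) and using (2) gives a Rodrigues formula:
$$M_j^{\mu,\ell}=\frac{x^{-\mu}}{j!\,(j+\mu+1)_j}\,L^j\big(x^{\mu+2j}B_\ell\big).$$

## 4. Supplement: the other theorems of [1]

Nothing above depends on this section. Sections 4.1 and 4.2 deduce the recurrences in $j$ and the $G$-transform formula from the theorem. The identities in Sections 4.3 and 4.4 are read off the generating function, as in [2], and I claim no novelty for those two arguments.

### 4.1. Recurrences in $j$ ([1, Theorem 2.5(1),(2)])

Let $H=2\theta-x+\mu+2-\nu$, so that $e^{-x/2}He^{x/2}=2\theta+\mu+2-\nu$. Then $H$ preserves $V_\ell$ and raises degrees by one.

For $\mu>2\ell-1$, integration by parts shows that $H$ is skew-symmetric for $\langle\cdot,\cdot\rangle_\mu$. Its matrix in the orthogonal basis $(M_j)$ of $V_\ell$ is therefore tridiagonal with zero diagonal. The top terms determine one coefficient, and skew-symmetry determines the other:
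$$HM_j=(j+1)M_{j+1}-c_jM_{j-1}.\tag{9}$$
Here $c_0=0$, and for $j\ge1$
$$c_j=\frac{j\,h_j}{h_{j-1}}=(j+\mu)\frac{(j+\lambda+\ell)(j+\lambda-\ell-1)}{(j+\lambda)(j+\lambda-1)}.$$
By (3), both sides of (9) are rational in $\mu$, with no admissible poles. So (9) holds for all admissible $\mu$.

Next, multiplying out $x^{-2}Q_\mu Q_0$ and conjugating by $e^{x/2}$ gives
$$\mathcal P=F-\tfrac18\big(H^2+(\mu+2)^2-\nu^2\big)+\tfrac1{16}x^2,$$
where $e^{-x/2}Fe^{x/2}=x^{-2}\theta(\theta-\nu)(\theta+\mu)(\theta+\mu-\nu)$. Since $[H,F]=-4F$ and $[H,x^2]=4x^2$, we obtain
$$x^2=8\mathcal P+2[H,\mathcal P]+H^2+(\mu+2)^2-\nu^2 .$$
Applying this to $M_j$, and using (B) and (9), gives the five-term recurrence
$$\begin{aligned}
x^2M_j={}&(j+1)(j+2)M_{j+2}-2(j+1)(2j+\mu+2)M_{j+1}\\
&+\big[8j(j+\mu+1)+(\mu+2)^2-\nu^2-(j+1)c_{j+1}-jc_j\big]M_j\\
&-2(2j+\mu)c_jM_{j-1}+c_jc_{j-1}M_{j-2}.
\end{aligned}$$
Terms with a negative index are omitted.

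### 4.2. Meijer's $G$-transform ([1, Theorem 2.8])

Put $a=\lambda+\ell+1$ and $u_j(x)=x^{-\nu}e^{-2x}M_j(4x)$, and let
$$\mathcal G(z)=G^{20}_{04}\Big(z\,\Big|\,0,-\frac\nu2,-\frac\mu2,-\frac{\mu+\nu}2\Big).$$
We show that for every real $\mu>2\ell$ and $x>0$,
$$2\int_0^\infty\mathcal G\big((xy)^2\big)\,u_j(y)\,y^{2a-1}dy=(-1)^ju_j(x).\tag{10}$$
In [1] this is proved for odd integers $\mu\ge2\ell+1$.

Let $m(\zeta)=\Gamma(\zeta)\Gamma(\zeta-\frac\nu2)$. Since $\mu>2\ell$, we can choose $b$ with $\frac\nu2<b<\frac a2-\frac14$. The Mellin–Barnes integral for the $G$-function is
$$\mathcal G(z)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=b}\frac{m(\zeta)}{m(a-\zeta)}\,z^{-\zeta}\,d\zeta .$$
It converges absolutely, because the quotient is $O(|\zeta|^{4b-2a})$ by Stirling's formula.

Write $\hat u(\zeta)=2\int_0^\infty u(x)x^{2\zeta-1}dx$ for $\operatorname{Re}\zeta>\nu/2$. The function $u_0$ is a multiple of $x^{-\nu/2}K_{\nu/2}(2x)$, so $\hat u_0=Cm$ for a constant $C$, by [8, §13.21(8)].

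By (9), $M_j=p_j(H)M_0$ for a polynomial $p_j$ of parity $(-1)^j$. Hence
$$u_j=p_j(2\theta+2a)u_0,\qquad \hat u_j(\zeta)=C\,p_j(2a-4\zeta)\,m(\zeta).$$
By Fubini's theorem, the left side of (10) equals
$$\frac1{2\pi i}\int_{\operatorname{Re}\zeta=b}\frac{m(\zeta)}{m(a-\zeta)}\,\hat u_j(a-\zeta)\,x^{-2\zeta}d\zeta
=\frac{(-1)^j}{2\pi i}\int_{\operatorname{Re}\zeta=b}\hat u_j(\zeta)\,x^{-2\zeta}d\zeta .$$
Mellin inversion gives (10).

### 4.3. Recurrences in the parameters ([1, Theorem 2.5(3)–(5)])

Formulas (4) and (5) give $\mu f_\mu=2f_{\mu-2}-\frac{x^2}8f_{\mu+2}$ and, for $\ell\ge1$, $2\nu k_\ell=k_{\ell+1}-x^2k_{\ell-1}$. Substituting these in (6) gives the first two identities below. Differentiating (6) gives the third.
$$\begin{aligned}
\mu(1-t)G^{\mu,\ell}&=2G^{\mu-2,\ell}-\tfrac18t^2x^2G^{\mu+2,\ell},\\
2\nu(1-t)G^{\mu,\ell}&=G^{\mu,\ell+1}-x^2G^{\mu,\ell-1},\\
2(\theta-\nu-\tfrac x2)(1-t)G^{\mu,\ell}&=\tfrac14t^2x^2G^{\mu+2,\ell}-G^{\mu,\ell+1}.
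\end{aligned}$$
Take the coefficient of $t^j$ and multiply by $(2j+\mu-1)\gamma_j^\mu$. With $U_j=(2j+\mu-1)M_j-2(j+\mu)M_{j-1}$, the result is
$$\begin{aligned}
\mu U_j&=(j+\mu-1)(j+\mu)M_j^{\mu-2,\ell}-x^2M_{j-2}^{\mu+2,\ell},\\
\nu U_j&=(2j+\mu-1)\big(\tfrac12M_j^{\mu,\ell+1}-\tfrac{x^2}2M_j^{\mu,\ell-1}\big),\\
2(\theta-\nu-\tfrac x2)U_j&=2x^2M_{j-2}^{\mu+2,\ell}-(2j+\mu-1)M_j^{\mu,\ell+1}.
\end{aligned}$$
For $\mu=0,1$, the first line is read by continuity in $\mu$. In the second line, the arXiv text of [1] has $(x/2)^2$ in place of $x^2/2$. The case $j=0$, $\ell=1$ shows that this is a misprint.

### 4.4. Integral representation ([1, Theorem 2.7])

Let $\operatorname{Re}\mu>-1$ and $x>0$. Insert into $G^{\mu,\ell}(t,2x)$ the integrals [8, §§3.71, 6.15]
$$\widetilde I_{\mu/2}(z)=\frac1{\sqrt\pi\,\Gamma(\lambda)}\int_0^\pi e^{-z\cos\alpha}\sin^\mu\alpha\,d\alpha,\qquad
\widetilde K_{\nu/2}(z)=\frac{\sqrt\pi}{\ell!}\int_0^\infty e^{-z\cosh\beta}\sinh^\nu\beta\,d\beta .$$
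The resulting double integral converges uniformly for $|t|\le\frac12$. With $y=x(\cos\alpha+\cosh\beta)$, its integrand depends on $t$ only through the Laguerre generating function
$$(1-t)^{-\ell-\lambda-1}e^{-ty/(1-t)}=\sum_{j\ge0}L_j^{\ell+\lambda}(y)\,t^j.$$
Comparing coefficients gives
$$x^\nu\int_0^\pi\!\!\int_0^\infty e^{-x(\cosh\beta-1)}L_j^{\ell+\lambda}(y)\,\sin^\mu\alpha\,\sinh^\nu\beta\;d\beta\,d\alpha=\frac{\ell!\,\Gamma(\lambda)}{\gamma_j^\mu}\,M_j(2x).$$
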